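# Many-channel transport in the three classical Wigner-Dyson ensembles at the Anderson transition: an exact logarithmic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission $T$ of the critical power-law banded random matrix (PBRM) model is determined when $M$ leads cover two arcs of the ring. For every bandwidth, energy, and coupling strength, $T$ is proved to equal an explicit constant times the logarithm of the cross-ratio of the arcs. The mean absolute error is bounded for $\beta=1$ and is $O(\ln\ln M)$ for $\beta=2,4$, uniformly in the system size. The shot noise power obeys the same law. For leads at consecutive sites, the conductance therefore grows as $\ln M$ and the Fano factor tends to one, whereas random matrix theory gives $M/4$ and $1/4$. For $\beta=1$, the mean conductance between separated macroscopic contacts is also shown to stay bounded away from zero and infinity at every bandwidth.

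## I. Introduction

The PBRM model [1,2] describes a line of Anderson critical points labelled by a bandwidth $b$. Its conductance is expected to be independent of the length scale, an expectation that goes back to the large-$b$ $\sigma$-model of Ref. [1].

The open model has mainly been studied numerically. Méndez-Bermúdez, Gopar, and Varga [3] attached up to ten leads at consecutive sites, with $\beta=1$. They fitted the mean transmission, its variance, and the shot noise power by
$$X(b)=\frac{X_{\rm RMT}}{1+(\delta b)^{-2}},\tag{1}$$
where $X_{\rm RMT}$ is the random matrix theory (RMT) value, and they left the regime of many leads open. Martínez-Argüello, Carrera-Núñez, and Méndez-Bermúdez [4] extended this analysis to $\beta=2$ and 4. Monthus and Garel [5] examined other contact geometries. On the rigorous side, Fan, Yang, and Yin [6] bounded localization lengths of the closed model, assuming at criticality that the bandwidth grows as a power of the system size. To the author's knowledge, no many-channel transport law has been established at fixed $b$.

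Such a law is proved here for the three symmetry classes. Its leading term is the golden-rule rate of direct hopping between the contacts. The difficulty lies in the waves that cross the critical region without leads, since the simplest bound on their flux is as large as the leading term. They are controlled by a quantitative form of Kotani's idea [7] that randomness forces reflection, with fictitious absorbers in the spirit of Büttiker [8].

Section II gives the model, the main theorem, and three averaging lemmas. Section III bounds the conductance between separated contacts. Section IV derives the logarithmic law and compares it with Eq. (1). Section V concludes.

## II. Model and scattering setup

### A. Hamiltonian, leads, and main result

The $N$ sites form a ring with distance $|x-y|$ and chord length $d_{xy}=(N/\pi)\sin(\pi|x-y|/N)$. The entries of the Hermitian matrix $H$ are independent centered Gaussians. Off the diagonal they are real, complex, or quaternion, with $\beta=1,2,4$ independent components of equal variance:
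$$\langle H_{xx}^2\rangle=\frac1\beta,\qquad \sigma_{xy}=\langle|H_{xy}|^2\rangle=\frac{1}{2(1+d_{xy}^2/b^2)}.\tag{2}$$
For $\beta=4$, quaternions are written as $2\times2$ blocks, each of whose elements has variance $\sigma_{xy}/2$, as in Ref. [4]. The trace $\operatorname{tr}$ counts each Kramers pair once. The Schatten norms are $\|\cdot\|_p$, and $\|\cdot\|$ is the operator norm.

One lead is attached to every site of two disjoint arcs $A$ and $B$, and $M=|A|+|B|$. With $\gamma=\pi w_0^2$, where $w_0$ is the coupling of Ref. [4], and $\Gamma=\gamma1_{A\cup B}$,
$$G=(E-H+i\Gamma)^{-1},\qquad S=1-2i\Gamma^{1/2}G\Gamma^{1/2}.\tag{3}$$
For $t=1_BS1_A$, the transmission is $T=\|t\|_2^2$ and the shot noise power is $P=\langle T-\|t\|_4^4\rangle$.

Let $H^{(k)}$ be the chain on $\{-k,\dots,k\}$ with $d_{xy}=|x-y|$. The density of states broadened by $\gamma$ is
$$\nu_\gamma=-\frac1\pi\lim_{k\to\infty}\big\langle\operatorname{Im}(E+i\gamma-H^{(k)})^{-1}_{00}\big\rangle.\tag{4}$$
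It is shown in Sec. IV B that this limit exists and is positive. Let $x_1,x_2\in A$ and $y_1,y_2\in B$ be the end sites in cyclic order, and set
$$\mathcal X=\frac{d_{x_1y_1}d_{x_2y_2}}{d_{x_2y_1}d_{x_1y_2}},\qquad \kappa=2\pi^2b^2\nu_\gamma^2.\tag{5}$$
Put $\Lambda(M)=1$ for $\beta=1$ and $\Lambda(M)=\ln\ln(M+16)$ for $\beta=2,4$. Constants $c,C>0$ depend only on $b,\gamma,E,\beta$.

**Theorem 1.** *Let $D\ge1$ be the distance between $A$ and $B$. Let $T'\ge0$ be the transmission when the bonds joining $A$ directly to $B$ are deleted. For all $N$, $A$, and $B$,*
$$\big\langle|T-T'-\kappa\ln\mathcal X|\big\rangle\le C\Lambda(M)D^{-1/8},\tag{6}$$
$$\langle T'\rangle\le C\Lambda(M),\qquad 0\le\langle T\rangle-P\le C\Lambda(M).\tag{7}$$

### B. Averages over the disorder

In this subsection some bonds may be deleted, and $\Gamma$ is any nonnegative diagonal matrix. It may be a sum of real leads and fictitious absorbers, each counted as a separate channel. It suffices to treat $\Gamma>0$: a uniform absorption can be added and then sent to zero, since $G$ exists almost surely.

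A *weight* is a deterministic nonnegative diagonal matrix $w$. Unitarity gives
$$\rho:=-\operatorname{Im}G=G\Gamma G^\dagger=G^\dagger\Gamma G,\qquad\|\Gamma^{1/2}G\Gamma^{1/2}\|\le1.\tag{8}$$
For leads on a set $J$ with couplings $\Gamma_J$, let $\rho^J=G\Gamma_JG^\dagger\le\rho$. Write $\rho(w)=\operatorname{tr}w\rho$ and $\rho_x=\operatorname{tr}\rho_{xx}$, and likewise for $\rho^J$. The flux from $J$ into other channels with couplings $w$ is $4\rho^J(w)$.

Mean transmissions are reciprocal, because $H^T$ has the law of $H$. For $\beta=4$, $G$ is self-dual, so its diagonal blocks are scalars.

Parts (a) and (b) of the first lemma adapt spectral averaging [9] and the generalized Minami estimate [10].

**Lemma 1.**

(a) *If $\psi$ is supported where $w>0$ and is independent of the entries $H_{xx}$ there, then $\langle\psi^\dagger\rho\psi\rangle\le C\|w\|_2\langle\psi^\dagger w^{-1}\psi\rangle$. In particular, $\langle\rho_x\rangle\le C$.*

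(b) *If $w\le\Gamma$, then $\langle2^{\rho(w)}\rangle\le e^{C\operatorname{tr}w}$. If $\epsilon w\le\Gamma$, $\epsilon\le1$, and $\operatorname{tr}w\le C$, then $\langle\rho(w)^k\rangle\le C_k\epsilon^{-k}$. Whenever $\epsilon w\le\Gamma$, one has $\|w^{1/2}Gw^{1/2}\|_2^2\le\rho(w)/\epsilon$.*

(c) *Adding an absorber $\eta$ changes any block of $S$ between existing channels by at most $C\operatorname{tr}\eta$ in mean trace norm. The same bound holds for the mean flux through that block.*

*Proof.* (a) The component $\lambda w$ of the diagonal disorder along $w$ is independent of the rest, and $\lambda$ has density at most $C\|w\|_2$. By the Schur complement formula, $w^{1/2}Gw^{1/2}=(Z-\lambda)^{-1}$ on the support of $w$, with $\operatorname{Im}Z>0$. Now use $-\int\operatorname{Im}(Z-\lambda)^{-1}d\lambda=\pi$.

(b) For $\beta=4$, determinants here mean square roots of complex determinants. On a set $F$ of sites write $G_{FF}=Z^{-1}$, so that $\det\rho_{FF}=\det\operatorname{Im}Z/|\det Z|^2$. Removing a site $x$ gives a minor $Z'$, with $\det Z=(\alpha-H_{xx})\det Z'$.

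The number $\operatorname{Im}\alpha$ is the form $\operatorname{Im}Z$ evaluated on a vector with unit component at $x$. It is therefore at least the minimum of that form over such vectors, which is $\det\operatorname{Im}Z/\det\operatorname{Im}Z'$. Averaging $|\alpha-H_{xx}|^{-2}$ gives at most $C/\operatorname{Im}\alpha$. By induction, $\langle\det\rho_{FF}\rangle\le C^{|F|}$.

Expansion in principal minors yields $\langle\det(1+w^{1/2}\rho w^{1/2})\rangle\le e^{C\operatorname{tr}w}$. This determinant is at least $2^{\rho(w)}$, since $0\le w^{1/2}\rho w^{1/2}\le1$. The other claims follow by applying this bound to $\epsilon w$, and from Eq. (8).

(c) Along $\Gamma+\lambda\eta$, the derivative of the block has trace norm at most $2\rho(\eta)$. Apply (a). Finally, contractions satisfy $|\,\|s\|_2^2-\|s'\|_2^2|\le2\|s-s'\|_1$. ∎

The next lemma uses the Poisson representation of an analytic $S$ matrix, familiar from Ref. [11].

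**Lemma 2.** *Let $s$ be a block of $S$ with $m$ incoming channels, and let $n=m-\|s\|_2^2$. Let $s',n'$ be their values after an absorber with $\|\eta\|_2\le1$ is added. Then*
$$\langle\|s-s'\|_2^2\rangle\le C\big[\langle n'\rangle-(1-C\|\eta\|_2)\langle n\rangle\big].$$

*Proof.* For any $\Phi\ge0$, the Gaussian density of the diagonal entries gives
$$\langle\Phi(H+\lambda\eta)+\Phi(H-\lambda\eta)\rangle\ge2e^{-C\lambda^2\|\eta\|_2^2}\langle\Phi(H)\rangle.\tag{9}$$
The function $F(\lambda)=s(H-\lambda\eta)$ is bounded and analytic in the upper half-plane, and $F(i)=s'$. With $p(\lambda)=1/[\pi(1+\lambda^2)]$, Poisson's formula gives
$$\Delta:=\int p\,\|F(\lambda)-F(i)\|_2^2\,d\lambda=n'-\int p\,n(H-\lambda\eta)\,d\lambda.$$
By Eq. (9), $\langle\Delta\rangle\le\langle n'\rangle-(1-C\|\eta\|_2)\langle n\rangle$.

For $|\lambda|\le1$ one has $p(\cdot-\lambda)\le3p$, so $\|F(\lambda+i)-F(i)\|_2^2\le3\Delta$. Hence $\int_{-1}^1\|F(\lambda)-F(\lambda+i)\|_2^2d\lambda\le C\Delta$. Apply Eq. (9) to $\Phi=\|s-s'\|_2^2$. ∎

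**Lemma 3.** *If $0\le f\le1$ vanishes on $J$, then*
$$\langle\rho^J(f\Gamma)\rangle\le C\sum_{x\ne y}\sigma_{xy}|f_x-f_y|\,\big\langle\rho^J_x\rho_y+\|G_{xy}\|\,\|\rho^J_{xy}\|\big\rangle,\tag{10}$$
*where deleted bonds are omitted. Suppose also that $\sigma_{xy}|f_x-f_y|\le\sum_kc_kw_{k,x}w_{k,y}$, with $\operatorname{tr}w_k\le C$, $\epsilon_k\le1$, and $\epsilon_kw_k\le\Gamma$. Then*
$$\langle\rho^J(f\Gamma)\rangle\le C\sum_kc_k\,\epsilon_k^{-3/2}\langle\rho^J(w_k)\rangle^{1/2}.\tag{11}$$

*Proof.* Multiply $(E-H+i\Gamma)\rho^J=\Gamma_JG^\dagger$ by $f$ and take the imaginary part of the trace. This gives
$$\rho^J(f\Gamma)=\tfrac12\sum_{x,y}(f_x-f_y)j_{xy},\qquad j_{xy}=\operatorname{Im}\operatorname{tr}H_{xy}\rho^J_{yx}.$$
Integrate by parts in the Gaussian entry $H_{xy}$, using $\partial\rho^J=G(\partial H)\rho^J+\rho^J(\partial H)G^\dagger$. The terms containing diagonal blocks give $\sigma_{xy}\langle\rho_x\rho^J_y-\rho^J_x\rho_y\rangle$. The remaining terms are bounded by $C\sigma_{xy}\langle(\|G_{xy}\|+\|G_{yx}\|)\|\rho^J_{xy}\|\rangle$. This proves Eq. (10).

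By Cauchy–Schwarz, a weight $w$ contributes at most $C\langle\rho^J(w)[\rho(w)+\|w^{1/2}Gw^{1/2}\|_2]\rangle$. A second use of Cauchy–Schwarz, with $\rho^J\le\rho$ and Lemma 1(b), gives Eq. (11). ∎

## III. PBRM model with separated contacts

**Theorem 2.** *Let $J$ be an arc of at most $L$ leads, and let $B$ be any set of leads at distance at least $L$ from $J$. Further leads may be attached anywhere, all couplings are arbitrary, and bonds with an endpoint in $B$ may be deleted. Then $\langle T_{J\to B}\rangle\le C\Lambda(L)$.*

Since $T_{J\to B}\le L$, it may be assumed that $L$ is large. The proof places an absorber between $J$ and $B$, at a position where moving it hardly changes the reflection. Such insensitivity is possible only if little wave intensity reaches the edge of the absorber.

### A. Moving absorber and backscattering

Let $R$ consist of all real leads outside $B$, including $J$. Let $s$ be the block of $S$ from $J$ to $R$. Then $n=|J|-\|s\|_2^2$ is the flux from $J$ into $B$ and into all added absorbers.

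Let $z_x$ be the distance from $x$ to $J$, and put $a=1/100$. For an integer $\ell\in(L/4,L/2]$, add the absorbers
$$\omega_x=\frac{L}{(L+z_x)^2},\qquad\eta^\ell_x=1_{z_x\le L}\min\{L^{-3/4},\,L^{-a}(\ell-z_x)_+^{a-1}\},\tag{12}$$
with $0^{a-1}=\infty$. Call the resulting mean flux $\bar n(\ell)$. Both $\operatorname{tr}\omega$ and $\sum_{z_x\le\ell}\eta^\ell_x$ are bounded, and $\|\eta^\ell\|_2\le CL^{-1/4}$. Lemmas 1(c) and 2 therefore give $\langle T_{J\to B}\rangle\le C\bar n(\ell)+C$.

Fix $\ell$ to maximize $(1+\bar n(\ell))(\ell-L/4)$, and write $\bar n=\bar n(\ell)$. Then $\ell-L/4\ge L/[5(1+\bar n)]$. For powers of two $r\le L/4$, define
$$\theta_r=(1+\bar n)^2r/L,\qquad\epsilon_r=(r/L)^a.$$
If $\theta_r\le1/10$, then $r\le(\ell-L/4)/2$, and maximality gives $\bar n(\ell-r)\le\bar n+10\theta_r$.

Let $s'$ correspond to $\ell-r$. Since $\eta^{\ell-r}\ge\eta^\ell$, Lemma 2 yields
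$$\langle\|s-s'\|_2^2\rangle\le C\theta_r\qquad(r\ge L^{7/8},\ \theta_r\le1/10).\tag{13}$$

On each side of $J$, let $w_r^\pm$ equal $1/r$ on the box $|z_x-\ell|\le r$ and zero elsewhere. For $r\ge L^{7/8}$ one has $\eta^\ell\ge\epsilon_rw_r^\pm$. With $w=w_r^\pm$, put
$$X=w^{1/2}G\Gamma_J^{1/2},\qquad Y=\Gamma_R^{1/2}Gw^{1/2}.$$
Let $\mu$ be the sum of all eigenvalues but the largest of the complex matrix $XX^\dagger$. Define the backscattering strength
$$\mathcal B=\|X\|_2^4\ \ (\beta=1),\qquad\mathcal B=\|X\|_2^2\|Y\|_2^2\ \ (\beta=2),\qquad\mathcal B=\mu^2\ \ (\beta=4).$$

**Lemma 4.** *For $L^{7/8}\le r\le L/4$,*
$$\langle\mathcal B\rangle\le C\epsilon_r^{-2}\theta_r^{1/2}.\tag{14}$$
*Suppose that bonds are deleted and absorbers are added away from the box, changing $s$ by $e\le1$ in mean squared Hilbert–Schmidt norm. Then Eq. (14) holds in the new system with $\theta_r+e$ in place of $\theta_r$.*

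*Proof.* For $\theta_r>1/10$ this follows from Lemma 1(b). Assume $\theta_r\le1/10$.

All variances in the box are at least $c/r^2$. Hence $H$ contains an independent summand $c\,w^{1/2}\Xi w^{1/2}$, where $\Xi$ is a GOE, GUE, or GSE matrix with variances of order one. Let $\nabla$ be the gradient in its standard Gaussian coordinates. Up to a constant, $\|\nabla s\|^2$ is the average of $\|Y\Xi'X\|_2^2$ over an independent copy $\Xi'$.

For $\beta=2$ this average is proportional to $\mathcal B$. For $\beta=1,4$, keep only the rows of $Y$ that belong to $J$. Time reversal then identifies $Y^\dagger Y$ with the transpose or the dual of $XX^\dagger$. The average of $\Xi'Z\Xi'$ is proportional to $\operatorname{Tr}Z+Z^T$ for the GOE, and to $\operatorname{Tr}Z-Z^{\rm dual}$ for the GSE. In terms of the eigenvalues $\lambda_i$ of $XX^\dagger$, the result is proportional to $(\sum\lambda_i)^2\pm\sum\lambda_i^2$, respectively. In every case,
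$$\|\nabla s\|^2\ge c\mathcal B.$$
The minus sign for $\beta=4$ expresses the known absence of backscattering within a Kramers pair [12].

Next,
$$\|\nabla^2s\|^2\le C\|X\|_2^2\|Y\|_2^2\|w^{1/2}Gw^{1/2}\|_2^2,$$
whose mean is at most $C\epsilon_r^{-4}$ by Lemma 1(b). The same bound holds for $s'$.

In the primed system the absorption on the box is $L^{-3/4}$. Thus $\langle\|X'\|_2^2\rangle\le(1+\bar n)L^{3/4}/r\le\theta_r$. Cauchy–Schwarz and Lemma 1(b) give $\langle\|\nabla s'\|^2\rangle\le C\theta_r^{1/2}$.

Finally, the Hermite expansion and the inequality $k\le1+\sqrt{k(k-1)}$ imply
$$\langle\|\nabla F\|^2\rangle\le\langle\|F\|_2^2\rangle+\big(\langle\|F\|_2^2\rangle\langle\|\nabla^2F\|^2\rangle\big)^{1/2}.$$
Take $F=s-s'$ and use Eq. (13). For the modified system, keep the same $s'$ and use the triangle inequality. ∎

### B. Flux through two walls

Fix a scale $r$. On each side of $J$, choose a half-integer position $u_\pm$, called a *wall*, at distance between $\ell-r/2$ and $\ell$ from $J$. Let $U\supset J$ be the arc between the walls. Put
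$$\zeta^\pm_x=\frac{1_{|x-u_\pm|\le r/2}}{|x-u_\pm|},\qquad\zeta=\zeta^++\zeta^-.$$
Then $\operatorname{tr}\zeta\le C\ln L$. For $r\ge2$, the average of $\zeta^\pm$ over the allowed wall positions satisfies
$$\overline{\zeta^\pm}\le C\ln L\;w_r^\pm.\tag{15}$$

A bond leaving $U$ is of one of three kinds.

- It is *short* if both ends lie within $r/2$ of one wall. Then $\sigma_{xy}\le C\zeta_x\zeta_y$.
- If it is not short and $|x-y|\le L/16$, take the smallest power of two $r'\ge2|x-y|$. Then $r\le r'\le L/4$ and $\sigma_{xy}\le Cw^\pm_{r',x}w^\pm_{r',y}$.
- In the remaining case, $\sigma_{xy}\le C\omega_x\omega_y$.

Let $\eta$ be the total added absorption. Assume that $\Gamma\ge\zeta$ and $\Gamma\ge\epsilon_{r'}w^\pm_{r'}$. Apply Eq. (11) with $f=1_{U^c}$, using the weight $\zeta/\ln L$ for the short bonds:
$$\begin{aligned}\langle n\rangle\le{}&C+4\langle\rho^J(1_U\eta)\rangle+C\ln^2L\,\langle\rho^J(\zeta)\rangle^{1/2}\\&+C\sum_{r'\ge r,\,\pm}\epsilon_{r'}^{-3/2}\langle\rho^J(w^\pm_{r'})\rangle^{1/2}.\end{aligned}\tag{16}$$
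If the short bonds are deleted, the third term and the assumption $\Gamma\ge\zeta$ are not needed.

One may also first add all $w^\pm_{r'}$ with $r'\ge r$ as absorbers. By Lemma 1(c), this changes mean fluxes by at most $C\ln(L/r)$. Every $\epsilon_{r'}$ can then be replaced by one, and the last sum is at most $C\ln(L/r)$. For $r=1$ the short bonds are covered by $w_1^\pm$, which gives the preliminary bound
$$\bar n\le C\ln L.\tag{17}$$

### C. Orthogonal and symplectic symmetries

Add the absorber $K\zeta$, with $K\ge1$, and mark the new system by tildes. For an orthogonal projection $\Pi$ on the source channels, let
$$\delta=K\|\zeta^{1/2}G\Gamma_J^{1/2}\Pi\|_2^2,\qquad k=\operatorname{tr}(1-\Pi).$$
The identity $\tilde G-G=-iK\tilde G\zeta G$ and Eq. (8) give
$$\|\tilde\Gamma^{1/2}(\tilde G-G)\Gamma_J^{1/2}\Pi\|_2^2\le\delta.\tag{18}$$
The remaining source channels carry flux at most $k$. Therefore
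$$n\le k+2\tilde n+8\delta,\qquad4K\tilde\rho^J(\zeta)\le k+16\delta.\tag{19}$$

*The case $\beta=1$.* Take $K=1$, $\Pi=1$, and the smallest scale $r\ge L^{7/8}$. Lemma 4 gives
$$\langle\rho^J(w^\pm_{r'})\rangle\le C\epsilon_{r'}^{-1}\theta_{r'}^{1/4}\qquad(r'\ge r).$$
By Eqs. (15) and (17), the walls can be chosen so that $\langle\delta\rangle\le CL^{-1/40}$. Equation (18) also gives
$$\tilde\rho^J(w^\pm_{r'})\le2\rho^J(w^\pm_{r'})+2\delta/\epsilon_{r'}.$$
Insert these bounds into Eq. (16) for the tilded system. Since $\epsilon_{r'}\ge L^{-1/800}$, all terms containing $\delta$ are bounded. Hence
$$\bar n\le C+C\sum_{r'}\epsilon_{r'}^{-2}\theta_{r'}^{1/8}\le C(1+\bar n)^{1/4},$$
because $1/8-2a>0$ and the scales are powers of two. Thus $\bar n\le C$.

*The case $\beta=4$.* Take $r$ within a factor of two of $L/\ln^{300}L$, and take $K=\ln^4L$. Let $\Pi$ project onto the orthogonal complement of the two leading right singular vectors of $X$, one for each box $w_r^\pm$. Then $k\le2$, and $\Pi$ does not depend on the walls.

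By Eqs. (14), (15), and (17), the walls can be chosen so that
$$\langle\delta\rangle\le CK\ln L\,\epsilon_r^{-1}\theta_r^{1/4}\le C.$$
Equation (19) then bounds the mean flux into $K\zeta$ by a constant.

Now add the absorbers $w^\pm_{r'}$ for $r'\ge r$. Afterwards the mean flux into $K\zeta$ is at most $C\ln\ln L$, so $\langle\rho^J(\zeta)\rangle\le C\ln\ln L/K$. Every term of Eq. (16) is now at most $C\ln\ln L$. Together with Eq. (19), this gives $\bar n\le C\ln\ln L$.

### D. Unitary symmetry

Here Lemma 4 controls only the product of the incoming and outgoing intensities. This is enough to delete the short bonds.

Use the same $r$ as for $\beta=4$, and set $K=\ln^3L$. Consider one wall, write $\zeta$ for its weight, and let $\zeta^{1/2}\hat V\zeta^{1/2}$ be the matrix of its short bonds. The entries of $\hat V$ have bounded variance. Compare four systems:

- System 0 is the given system.
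- System 1 has the additional absorber $K\zeta$.
- System 2 is system 1 with the short bonds deleted.
- System 3 is system 2 with $K\zeta$ replaced by $\zeta/K$.

Define $X_j,Y_j$ as before, with weight $\zeta$, and put $Q_j=\zeta^{1/2}G_j\zeta^{1/2}$. The claim is that, outside an event of probability $CL^{-2}$,
$$|n_3-n_0|+\|s_3-s_0\|_2^2\le C\ln^9L\,\|X_0\|_2\|Y_0\|_2.\tag{20}$$

*Changing the absorption.* One has $\|Q_1\|,\|Q_2\|\le1/K$ and $\|Q_3\|\le K$. The resolvent identity gives $\|X_1\|_2\le2\|X_0\|_2$ and $\|Y_1\|_2\le2\|Y_0\|_2$, as well as
$$\|s_1-s_0\|_1\le CK\|X_0\|_2\|Y_0\|_2,\qquad\|s_3-s_2\|_1\le CK^3\|X_2\|_2\|Y_2\|_2.$$

*The trace norm of $Q_2$.* Let $Q(\lambda)$ and $\rho_\lambda$ refer to system 2 with $\lambda\zeta$ in place of $K\zeta$. Since $Q_2=i\int_K^\infty Q(\lambda)^2d\lambda$ and $\|Q(\lambda)\|_2^2\le\min\{\rho_\lambda(\zeta)/\lambda,\,L/\lambda^2\}$,
$$\|Q_2\|_1\le1+\int_1^L\rho_\lambda(\zeta)\frac{d\lambda}\lambda.$$
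Lemma 1(b) gives $\langle2^{\rho_\lambda(\zeta)}\rangle\le L^C$. By the Jensen and Markov inequalities, outside probability $CL^{-2}$,
$$\|Q_2\|_1\le C\ln^2L,\qquad\|X_2\|_2^2,\ \|Y_2\|_2^2\le C\ln L.$$

*Deleting the bonds.* Condition on such a system 2, which is independent of $\hat V$. Polar decomposition gives $Q_2=Z_1Z_2$, with $\|Z_i\|\le K^{-1/2}$ and $\|Z_i\|_2\le C\ln L$.

Two standard Gaussian estimates are used [13]. Chevet's inequality gives
$$\langle\|Z_2\hat VZ_1\|\rangle\le C\big(\|Z_2\|\,\|Z_1\|_2+\|Z_2\|_2\|Z_1\|\big).$$
Gaussian concentration says that a 1-Lipschitz function of standard Gaussians exceeds its mean by $v$ with probability at most $e^{-v^2/2}$. Outside probability $CL^{-2}$, they yield
$$\|Z_2\hat VZ_1\|\le\tfrac12,\qquad\|Z_2\hat VX_2\|_2\le C\ln L\,\|X_2\|_2,\qquad\|Y_2\hat VZ_1\|_2\le C\ln L\,\|Y_2\|_2,$$
$$\|Y_2\hat VX_2\|_2+|\operatorname{tr}s_2^\dagger Y_2\hat VX_2|\le C\ln L\,\|X_2\|_2\|Y_2\|_2.$$
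The resolvent identities read
$$Q_1=Z_1(1-Z_2\hat VZ_1)^{-1}Z_2,\qquad X_1=X_2+Q_1\hat VX_2,$$
$$s_1-s_2=-2iY_2(\hat V+\hat VQ_1\hat V)X_2.$$
Since $K^{-1/2}\ln L\to0$, it follows that $\|X_2\|_2\le2\|X_1\|_2$, and similarly $\|Y_2\|_2\le2\|Y_1\|_2$. It also follows that
$$|n_1-n_2|+\|s_1-s_2\|_2^2\le C\ln^3L\,\|X_2\|_2\|Y_2\|_2.$$
Adding the three changes proves Eq. (20). The exceptional event contributes at most $C/L$ to means, because the left side of Eq. (20) is at most $CL$.

By Eq. (15) and Cauchy–Schwarz, some wall position has $\langle\|X_0\|_2\|Y_0\|_2\rangle\le C\ln L\,\langle\mathcal B\rangle^{1/2}$. For the first wall, the mean of the left side of Eq. (20) is therefore at most
$$e=C\ln^{11}L\,(r/L)^{0.24}.$$
For the second wall, apply the last assertion of Lemma 4 to the resulting system. The corresponding mean is at most
$$C\ln^{10}L\,\epsilon_r^{-1}(\theta_r+e)^{1/4}\le C\ln^{13}L\,(r/L)^{0.05}\le C.$$

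All short bonds have now been deleted, and the mean flux has changed by $O(1)$. The total added absorption inside $U$ is still bounded. Section III B gives $\bar n\le C\ln(L/r)\le C\ln\ln L$, which completes the proof of Theorem 2. ∎

## IV. PBRM model with $M$ open channels

Return to the setup of Theorem 1, and write $\Lambda=\Lambda(M)$. Let $V=1_BH1_A$. Primes now refer to $H'=H-V-V^\dagger$.

### A. Indirect transmission

By reciprocity, assume $|B|\le|A|$. Fix a large constant $K_0$. If $|B|<2K_0$, the bound on $\langle T'\rangle$ is trivial.

Otherwise, consider each nonempty gap $\mathcal G_i$ between the arcs, and let $g_i$ be its number of sites. Set $\ell_i=\min\{K_0g_i,|B|/2\}$. Define
$$f_y=\min\Big\{1,\ \min_i\frac{\operatorname{dist}(y,\mathcal G_i)}{\ell_i}\Big\}\qquad(y\in B),$$
and put $f=0$ elsewhere. Apply Eq. (10) to $H'$ with source $A$. Only two kinds of bonds contribute.

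*Both ends in $B$.* The quantity averaged in Eq. (10) is at most $C(\rho'^A_x+\rho'^A_y)$. Also $\sum_{y\in B}\sigma_{xy}|f_x-f_y|\le C\ln K_0/K_0$. Since $T'=4\gamma\sum_{x\in B}\rho'^A_x$, these bonds contribute at most $C(\ln K_0/K_0)\langle T'\rangle$.

*One end $x\in\mathcal G_i$ and one end $y\in B$.* By Eq. (8), the averaged quantity is at most $C\rho'_x$, in either order of the ends. With $j=\operatorname{dist}(y,\mathcal G_i)$, these bonds contribute at most
$$C\sum_{y\in B}\min\{1,j/\ell_i\}\min\{1/j,\,g_i/j^2\}\le C.$$

The sites of $B$ where $f<1$ lie in end segments with fewer than $\ell_i$ sites. Such a segment is at distance at least $\ell_i/K_0$ from $A$. Split it into at most $2K_0$ arcs, each with at most $L=\lfloor\ell_i/K_0\rfloor$ sites. Theorem 2, with target $A$, and reciprocity bound the mean flux into each arc by $C\Lambda$. Thus
$$\langle T'\rangle\le C\frac{\ln K_0}{K_0}\langle T'\rangle+CK_0\Lambda.$$
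For large $K_0$, this proves $\langle T'\rangle\le C\Lambda$.

### B. Direct transmission and shot noise power

For a site $x$ in either arc, let $q_x$ be its distance to the other arc and $p_x$ its distance to the complement of its own arc. Then $q_x\ge\max\{p_x,D\}$. The variances of the direct bonds at $x$ sum to at most $C/q_x$.

*Size of the direct coupling.* Let $Z$ have independent centered Gaussian entries, possibly up to Hermitian symmetry. Wick's rule bounds $\langle\|Z\|_4^4\rangle$ by a constant times the sum of the squared row and column sums of its variances. For $Z=V\operatorname{diag}(q_x^{1/10})$, these row and column sums are at most $Cq^{-4/5}$. Hölder's inequality gives $\|V\|_3\le\|Z\|_4(\sum_{x\in A}q_x^{-6/5})^{1/12}$. Hence $v=\|V\|_3$ satisfies
$$\langle v^4\rangle\le CD^{-2/3}.\tag{21}$$

*Expansion of the amplitude.* With $\mathcal V=V+V^\dagger$,
$$G=G'+G'\mathcal VG'+G'\mathcal VG\mathcal VG'.$$
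Both resolvents have norm at most $1/\gamma$ when compressed to $A\cup B$. Therefore $t=t'+t_1+t_2$, where
$$t_1=-2i\gamma G'_{BB}VG'_{AA},\qquad\|t_1\|_3\le Cv,\qquad\|t_2\|_{3/2}\le Cv(v+\sqrt{T'}).$$
The terms of $T$ that contain $t_2$ are at most $C(v+v^2)(v+\sqrt{T'})^2$, by Hölder's inequality. Since $V$ is independent of $H'$, their mean is at most $C\Lambda D^{-1/6}$.

Given $H'$, the term $\operatorname{tr}t'^\dagger t_1$ is centered, with variance at most $CT'/D^2$. The term $\|t_1\|_2^2$ is a quadratic form in the entries of $V$, with a bounded kernel. Its conditional variance is thus at most $C\sum_{x\in A,y\in B}\sigma_{xy}^2\le C/D^2$. Its conditional mean is $4\sum\sigma_{xy}a_xa_y$, where
$$a_x=\gamma\sum_{x'\in A}\|G'_{xx'}\|_2^2,\qquad a_y=\gamma\sum_{y'\in B}\|G'_{y'y}\|_2^2.$$
By Eq. (8), the differences $\rho'_x-a_x$ are nonnegative. Their sum over either arc is $T'_{B\to A}/4\gamma$. Consequently,
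$$\Big\langle\Big|T-T'-4\sum_{x\in A,\,y\in B}\sigma_{xy}\rho'_x\rho'_y\Big|\Big\rangle\le C\Lambda D^{-1/6}.\tag{22}$$

*Locality inside a contact.* Let $I=[x-k,x+k]$, with $k\ge1$, lie in one arc. Put $G^I=(E+i\gamma-H_{II})^{-1}$. Then
$$\langle|G'_{xx}-G^I_{xx}|\rangle\le Ck^{-1/4}.\tag{23}$$
To prove this, let $h_y=(1-2|y-x|/k)_+$ and $\psi=[H',h]G^I|x\rangle$. For $\beta=4$, treat the two columns separately. Applying $E-H'+i\Gamma$ to $hG^I|x\rangle$ gives
$$G'_{xx}-G^I_{xx}=(G'\psi)_x.$$
The part of $\psi$ inside $I$ contributes at most $\gamma^{-2}\|1_I[H',h]1_I\|$. The row sums of the variances of this commutator are at most $C/k$. Wick's rule therefore bounds its mean norm by $Ck^{-1/4}$.

The part $\psi_o$ outside $I$ is independent of the diagonal entries there, and $\langle|\psi_y|^2\rangle\le C|y-x|^{-2}$. Use Lemma 1(a), with $w_y=|y-x|^{-2/3}$ outside $I$:
$$\langle|(G'\psi_o)_x|^2\rangle\le\gamma^{-1}\langle\psi_o^\dagger\rho'\psi_o\rangle\le Ck^{-1/6}k^{-1/3}.$$
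This proves Eq. (23).

The same argument, with a longer chain in place of the ring, shows that the limit (4) exists and is approached at rate $k^{-1/4}$. Jensen's inequality gives
$$\pi\nu_\gamma\ge\frac{\gamma}{\gamma^2+E^2+1/\beta+\pi^2b^2/6}>0.$$

*Summation.* Choose $k=\lfloor\sqrt{p_x}\rfloor-1$, and let $\hat\rho_x=-\operatorname{Im}G^I_{xx}$. Couple the ring and the chain through the same standard Gaussians. Their restrictions to $I$ then differ by at most $Ck^2/N^2$ in mean norm. Thus
$$\langle|\rho'_x-\hat\rho_x|\rangle+|\langle\hat\rho_x\rangle-\pi\nu_\gamma|\le Cp_x^{-1/8},$$
which holds trivially when $k=0$. These errors contribute at most $C\sum_xp_x^{-1/8}/q_x\le CD^{-1/8}$ to Eq. (22).

The variables $\hat\rho_x$ are bounded, and those in different arcs are independent. Within an arc, $\hat\rho_x$ is independent of all but $C\sqrt{p_x}$ of the others. Replace the variables by their means, one arc at a time. The mean squared error is at most $C\sum_x\sqrt{p_x}/q_x^2\le CD^{-1/2}$.

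Finally, comparison with an integral gives
$$\sum_{x\in A,\,y\in B}\sigma_{xy}=\frac{b^2}2\int_{x_1}^{x_2}\!\!\int_{y_1}^{y_2}\frac{dy\,dx}{d_{xy}^2}+O(D^{-1})=\frac{b^2}2\ln\mathcal X+O(D^{-1}).$$
This proves Eq. (6).

*Shot noise.* The first resolvent identity gives $\|t-t'\|_4\le C\|V\|_4\le Cv$. Since $t'$ is a contraction,
$$\langle T\rangle-P=\langle\|t\|_4^4\rangle\le C\langle T'+v^4\rangle\le C\Lambda.$$
Theorem 1 is proved. ∎

### C. Comparison with RMT and with the heuristic law

In the setup of Refs. [3,4], $A$ and $B$ are adjacent and each has $M/2$ sites. For every $N\ge2M$, one has $\ln\mathcal X=\ln M+O(1)$. Hence
$$\langle T\rangle=2\pi^2b^2\nu_\gamma^2\ln M+O(\Lambda),\qquad P=2\pi^2b^2\nu_\gamma^2\ln M+O(\Lambda).\tag{24}$$
Moreover, $T/\ln M\to\kappa$ in probability. If the leads cover the whole ring, there are two junctions and the coefficient doubles.

RMT instead gives $\langle T\rangle\simeq M/4$ and $P\simeq M/16$ [14]. Equation (1) thus fails at large $M$ for any fixed $\delta$, at every $b$ and in all three classes.

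If $\delta$ is fitted separately for each $M$, as in Refs. [3,4], Eq. (24) forces
$$\delta^2\simeq8\pi^2\nu_\gamma^2\,\frac{\ln M}{M}$$
for $\langle T\rangle$, and four times this value for $P$. A value of $\delta$ independent of $b$ is then possible only over ranges of $b$ on which $\nu_\gamma$ is constant. These statements are asymptotic and do not contradict the fits at small $M$.

The coefficient can be measured in reflection. Deep inside a contact, the proof of Eq. (23) gives $\operatorname{Re}\langle S_{xx}\rangle\to1-2\pi\gamma\nu_\gamma$. Thus
$$\kappa=\frac{b^2}{2\gamma^2}\big(1-\operatorname{Re}\langle S_{xx}\rangle\big)^2,$$
with $\langle S_{xx}\rangle$ taken at this limit. No fitting parameter is involved.

Finally, let both contacts and both gaps occupy fixed positive fractions of the ring. As $N\to\infty$, Theorem 1 gives
$$\kappa\ln\mathcal X-o(1)\le\langle T\rangle\le\kappa\ln\mathcal X+C\Lambda(N),\tag{25}$$
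where $\ln\mathcal X$ tends to a positive constant. For $\beta=1$, the mean critical conductance therefore stays between two positive constants, for every $b>0$.

## V. Conclusions

The many-channel transmission of the critical PBRM model has been obtained at every bandwidth and in the three Wigner-Dyson classes. It is logarithmic in the cross-ratio of the contacts, and the symmetry class enters the leading term only through the broadened density of states. When this term dominates, the transmission is self-averaging and the shot noise is Poissonian. At large $M$, these results replace the heuristic law (1) for $\langle T\rangle$ and $P$.

Three points are not settled. For $\beta=2,4$, the error is only shown to be $O(\ln\ln M)$, although it is expected to be bounded. Fluctuations are controlled in mean absolute value, so the variance of $T$ is not determined. The constants depend on $b$, so the crossover to the few-channel RMT regime is not described.
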